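\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\caa{\mathcal{A}}
\newcommand\ccc{\mathcal{C}}
\newcommand\cff{\mathcal{F}}
\newcommand\chh{\mathcal{H}}
\newcommand\ckk{\mathcal{K}}
\newcommand\cll{\mathcal{L}}
\newcommand\cnn{\mathcal{N}}
\newcommand\crr{\mathcal{R}}
\newcommand\cvv{\mathcal{V}}
\newcommand\cww{\mathcal{W}}
\newcommand\cyl{\mathrm{C}}
\newcommand\pth{\mathrm{P}}
\newcommand\two{\mathbf{2}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\boxrel{\mathrel{\Box}}
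\newcommand\lbox[1]{{}^\Box #1}
\newcommand\rbox[1]{#1^\Box}
\newcommand\map[3]{#1\colon #2\rightarrow #3}
\newcommand\df[1]{\textbf{#1}}
\DeclareMathOperator\cell{cell}
\DeclareMathOperator\Hom{Hom}

\begin{document}

\title[The Cisinski--Olschok theorem]{A short proof of the Cisinski--Olschok theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olschok, extending work of Cisinski, constructed cofibrantly generated
model structures on a locally presentable category from a class of
cofibrations and a cartesian cylinder. We give a short proof of his
theorem that needs only the small object argument and the elementary
properties of locally presentable categories. The proof uses just one of
the two conditions defining a cartesian cylinder, and it names a set of
generating trivial cofibrations.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In a model category whose objects are all cofibrant, the weak equivalences
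are the maps that induce bijections on homotopy classes of maps into
fibrant objects. One can turn this around: choose the cofibrations, a
cylinder and the intended fibrant objects, define weak equivalences by this
property, and ask whether a model structure results.

Cisinski \cite[Th\'eor\`eme~2.13]{Cis02} showed that it does for the
monomorphisms of a Grothendieck topos; see also
\cite[Theorem~2.4.19]{Cis19}. Olschok \cite[Theorem~3.16]{Ols} extended
this to locally presentable categories and more general cofibrations. His
proof has two parts. The first identifies the trivial cofibrations by a
lifting property. It goes through transitivity of the homotopy relation,
strong deformation retracts and homotopies between homotopies. The second
obtains cofibrant generation from Smith's theorem \cite[Theorem~1.7]{Bek}.
Its solution set condition is checked with a result of Rosick\'y \cite{Ros}
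on homotopy equivalences and with the stability of accessible categories
under comma categories and preimages.

Henry \cite[Corollary~6.15]{Hen} later derived the theorem from his more
general theory of weak model categories, by way of a saturation
construction and a recognition theorem for semi-model categories. Guetta,
Moser, Sarazola and Verdugo \cite[Theorem~B]{GMSV} gave a related existence
criterion. It rests on Smith's theorem, and it takes accessibility and the
description of the trivial fibrations between fibrant objects as hypotheses.

We prove Olschok's theorem without any of these tools. Each of the two parts
is replaced by one observation.

\begin{itemize}
\item Given a cofibration $\map jAB$ and a naive fibration $\map pXY$,
consider \emph{all} lifting problems with a given bottom map $\map bBY$ at
once. Whether all of them are solvable depends only on the homotopy class of
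$b$. Homotopies therefore never have to be made constant on $A$, composed
or inverted (Proposition~\ref{prop:lift}).

\item A map $f$ is a trivial cofibration if and only if a certain natural
square $Ff\to f$ has a section. A countable chain argument then shows that
the small trivial cofibrations generate (Proposition~\ref{prop:small}).
\end{itemize}

The lifting characterization itself is due to Cisinski and Olschok
\cite[Lemma~3.30]{Ols}; what differs is its proof, a variant of the
classical transport of fibres along a homotopy. Describing a left class by
sections of a natural map is familiar from algebraic weak factorization
systems \cite{Gar}. The chain argument is also known: it goes back to Ulmer
(see \cite[Sections~3 and~4]{Pos}) and was used for coalgebras by Ad\'amek
and Porst \cite{AP}. The final assembly is the usual one, as in
\cite[Theorem~2.1.19]{Hov} and \cite{Bek}. All these steps are proved below.

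Section~2 fixes terminology and proves two lemmas on presentability.
Section~3 proves the theorem. In Section~4 we recover Olschok's result on
left determined model structures, and Section~5 has two examples.
Sections~4 and~5 are not needed for the main theorem.

We keep most of the notation of \cite{Ols}, but compose in the usual order:
$gf$ means first $f$, then $g$.

\section{Locally presentable categories and model structures}

\noindent
Let $\kappa$ be a regular cardinal. An object $A$ of a category $\ckk$ is
\df{$\kappa$-presentable} if $\ckk(A,-)$ preserves $\kappa$-filtered
colimits. A cocomplete category is \df{locally $\kappa$-presentable} if
every object is a $\kappa$-filtered colimit of objects from a fixed set of
$\kappa$-presentable ones. We use the following basic facts about such a
category $\ckk$, all from \cite[Chapter~1]{AR}.

\begin{enumerate}
\item[(P1)] The $\kappa$-presentable objects form a set up to isomorphism,
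and they are closed under colimits of diagrams of size less than $\kappa$.
\item[(P2)] Every object $Z$ is the colimit of its canonical diagram, which
consists of the maps $A\to Z$ with $A$ $\kappa$-presentable. This diagram is
$\kappa$-filtered.
\item[(P3)] $\ckk$ is complete, and finite limits commute with
$\kappa$-filtered colimits.
\item[(P4)] The category $\ckk^\two$ of maps and commutative squares is
locally $\kappa$-presentable. Its $\kappa$-presentable objects are the maps
between $\kappa$-presentable objects.
\item[(P5)] Given a set of objects, for all large enough regular $\mu$ these
objects are $\mu$-presentable and $\ckk$ is locally $\mu$-presentable.
\end{enumerate}

\begin{lemma}
\label{lem:chain}
Let $\caa$ be locally $\kappa$-presentable, with $\kappa$ uncountable.
Let $\map F\caa\caa$ preserve $\kappa$-filtered colimits and let
$\map\varepsilon F{\mathrm{Id}}$ be natural. Call an object $Z$ split if
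$\varepsilon_Z$ has a section. Then every map from a $\kappa$-presentable
object to a split object factors through a $\kappa$-presentable split object.
\end{lemma}

\begin{proof}
Let $\map{x_0}{A_0}Z$ be the given map and $\map sZ{FZ}$ a section of
$\varepsilon_Z$. The functor $F$ preserves the colimit of the canonical
diagram of $Z$. We construct objects $\map{x_n}{A_n}Z$ of this diagram, maps
$\map{d_n}{A_n}{A_{n+1}}$ over $Z$ and maps $\map{s_n}{A_n}{FA_{n+1}}$ with
$$
(Fx_{n+1})s_n=sx_n,\qquad
\varepsilon s_n=d_n,\qquad
s_nd_{n-1}=(Fd_n)s_{n-1},
$$
the last equation being required for $n\geq1$.

Since $A_n$ is $\kappa$-presentable, there are $x_{n+1}$ and $s_n$ satisfying
the first equation. Since the diagram is filtered, we may assume that $d_n$
exists as well. Both sides of the second equation become $x_n$ when composed
with $x_{n+1}$. Both sides of the third become $sx_{n-1}$ when composed with
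$Fx_{n+1}$. As $A_n$ and $A_{n-1}$ are $\kappa$-presentable, both equations
hold after moving $A_{n+1}$ further along the diagram.

Let $A$ be the colimit of the $A_n$, with coprojections $\iota_n$. It is
$\kappa$-presentable because $\kappa$ is uncountable, and $x_0$ factors
through it. By the third equation the maps $(F\iota_{n+1})s_n$ induce a map
$A\to FA$. By the second, this is a section of $\varepsilon_A$.
\end{proof}

\begin{notation}
We write $f\boxrel g$ if every square $f\to g$ in $\ckk^\two$ has a
diagonal. For a class $\chh$ of maps, $\rbox\chh$ consists of the $g$ with
$h\boxrel g$ for all $h\in\chh$, and $\lbox\chh$ is defined dually. A class
$\lbox\chh$ is closed under pushouts, transfinite compositions and retracts.
It follows that $\lbox{(\rbox\chh)}$ contains the class $\cell(\chh)$ of
transfinite compositions of pushouts of maps in $\chh$. We also recall the
retract argument: if $f=pi$ and $f\boxrel p$, then $f$ is a retract of $i$.
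\end{notation}

\begin{definition}
A \df{weak factorization system} is a pair $(\cll,\crr)$ with
$\cll=\lbox\crr$ and $\crr=\rbox\cll$ such that every map is a map of
$\cll$ followed by a map of $\crr$. It is \df{generated} by a set $I$ if
$\crr=\rbox I$. It is \df{cofibrant} if it is generated by some set and
$\cll$ contains all maps $0\to X$.

A \df{model structure} is a triple $(\ccc,\cww,\cff)$ such that $\cww$ has
the 2-3 property and is closed under retracts, and
$(\ccc,\cww\cap\cff)$ and $(\ccc\cap\cww,\cff)$ are weak factorization
systems. It is \df{cofibrant} if both are generated by sets and $\ccc$
contains all maps $0\to X$.
\end{definition}

The next lemma is the small object argument \cite[Proposition~1.3]{Bek},
together with a well-known addendum attributed to Smith.

\begin{lemma}
\label{lem:soa}
Let $\ckk$ be locally $\kappa$-presentable and $H$ a set of maps between
$\kappa$-presentable objects. Every map factors functorially as a map of
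$\cell(H)$ followed by a map of $\rbox H$, and the functor
$\ckk^\two\to\ckk$ giving the middle object preserves $\kappa$-filtered
colimits. In particular $H$ generates a weak factorization system.
\end{lemma}

\begin{proof}
Given $\map fXY$, attach to $X$ one copy of $h$ for each $h\in H$ and each
square $h\to f$. This factors $f$ as $X\to X_1\to Y$. Repeat with $X_1\to Y$
and continue for $\kappa$ steps, taking colimits at limit ordinals. A map from
the domain of $h$ to $X_\kappa$ factors through an earlier stage, so
$X_\kappa\to Y$ lies in $\rbox H$. The construction uses only the functors
$\ckk^\two(h,-)$ and colimits, and these commute with $\kappa$-filtered
colimits.
\end{proof}

\begin{definition}
A \df{cylinder} $(\cyl,\gamma,\sigma)$ for a weak factorization system
$(\cll,\crr)$ is a functor $\map\cyl\ckk\ckk$ with a natural factorization
$$
X+X\xrightarrow{\ \gamma_X\ }\cyl X\xrightarrow{\ \sigma_X\ }X
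$$
of the codiagonal, where $\gamma_X\in\cll$. It is a cylinder for a model
structure with cofibrations $\cll$ if in addition every $\sigma_X$ is a weak
equivalence. The two components of $\gamma_X$ are written
$\map{\gamma^0_X,\gamma^1_X}X{\cyl X}$.

A \df{homotopy} is a map $\map h{\cyl X}Y$. Its ends are
$h_k:=h\gamma^k_X$ for $k=0,1$, and we write $h_0\sim h_1$. The relation
$\sim$ is reflexive and compatible with composition. Let $\approx$ be the
equivalence relation it generates, and put $[X,Y]:=\ckk(X,Y)/{\approx}$.
\end{definition}

\section{The construction}

\noindent
Throughout this section, $\ckk$ is a locally presentable category,
$(\ccc,\rbox I)$ is a cofibrant weak factorization system generated by a set
$I$, and $(\cyl,\gamma,\sigma)$ is a cylinder for it. We first recall the
definitions from \cite[Section~3]{Ols}.

\begin{definition}
For $\map fAB$, the naturality squares of $\gamma^k$ and $\gamma$ induce maps
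$$
f\star\gamma^k\colon B+_A\cyl A\to\cyl B,\qquad
f\star\gamma\colon (B+B)+_{A+A}\cyl A\to\cyl B.
$$
The cylinder is \df{cartesian} if
\begin{enumerate}
\item[(a)] the functor $\cyl$ is a left adjoint, and
\item[(b)] $f\star\gamma^0$, $f\star\gamma^1$ and $f\star\gamma$ lie in
$\ccc$ whenever $f$ does.
\end{enumerate}
\end{definition}

\begin{definition}
For a set $S$ of maps, let $\Lambda=\Lambda(\cyl,S,I)$ be the union of the sets
$$
\Lambda^0:=S\cup(I\star\gamma^0)\cup(I\star\gamma^1),\qquad
\Lambda^{n+1}:=\Lambda^n\star\gamma .
$$
The maps in $\rbox\Lambda$ are the \df{naive fibrations}, and an object $T$
is \df{$\Lambda$-fibrant} if $T\to1$ is one. The class $\cww(\cyl,S,I)$
consists of the maps $\map fXY$ for which $\map{f^*}{[Y,T]}{[X,T]}$ is
bijective for every $\Lambda$-fibrant $T$.
\end{definition}

\begin{theorem}
\label{thm:main}
Suppose that $\cyl$ is a left adjoint, and let $S$ be any set of maps. Then
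$$
\ccc,\qquad \cww:=\cww(\cyl,S,I),\qquad \cff:=\rbox{(\ccc\cap\cww)}
$$
form a cofibrant model structure on $\ckk$, and $(\cyl,\gamma,\sigma)$ is a
cylinder for it.

Let $\kappa$ be an uncountable regular cardinal such that $\ckk$ is locally
$\kappa$-presentable and the maps in $I\cup\Lambda$ have $\kappa$-presentable
domains and codomains. Then the trivial cofibrations are generated by those
between $\kappa$-presentable objects.
\end{theorem}

Olschok's theorem is the first assertion under the further assumptions that
(b) holds and that $S\subseteq\ccc$. Bounds like the one in the second
assertion also arise in \cite{MR} and \cite{Hen}.

For the proof we fix such a $\kappa$, which exists by (P5), and call a map
\df{small} if it is $\kappa$-presentable in $\ckk^\two$.
Lemma~\ref{lem:soa}, applied to $\Lambda$ and the maps $Y\to1$, gives natural
maps $\map{u_Y}Y{RY}$ in $\cell(\Lambda)$ with $RY$ $\Lambda$-fibrant. Let
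$$
\cnn:=\{\text{naive fibrations with $\Lambda$-fibrant codomain}\}.
$$
Let $\pth$ be right adjoint to $\cyl$. The ends of the counit
$\cyl\pth X\to X$ are natural maps $\map{\pi^0,\pi^1}{\pth X}X$. If
$\map{\hat h}A{\pth X}$ is the transpose of a homotopy $h$, then
$\pi^k\hat h=h_k$.

\begin{remark}
\label{rem:formal}
Since it is defined by bijections, $\cww$ has the 2-3 property and is closed
under retracts. For the same reason, if $gf$ and $hg$ lie in $\cww$, then so
do $f$, $g$ and $h$: the map $g^*$ is then both injective and surjective.
\end{remark}

\begin{lemma}
\label{lem:tfib}
$\rbox I\subseteq\cww$.
\end{lemma}

\begin{proof}
Let $\map tXY$ be in $\rbox I$. It has a section $s$, because $0\to Y$ lies
in $\ccc$. The maps $\map{(st,1)}{X+X}X$ and $t\sigma_X$ form a square
$\gamma_X\to t$. A diagonal shows $st\sim1$, so $s^*$ is inverse to $t^*$.
\end{proof}

The next lemma spells out the lifting property against $I\star\gamma^k$.

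\begin{lemma}
\label{lem:help}
Let $\map jAB$ be in $\ccc$, let $\map pXY$ be a naive fibration and let
$k\in\{0,1\}$. Suppose that $\map H{\cyl B}Y$, $\map h{\cyl A}X$ and
$\map lBX$ satisfy
$$
ph=H\,\cyl j,\qquad pl=H_k,\qquad lj=h_k .
$$
Then there is a homotopy $\map L{\cyl B}X$ with $pL=H$, $L\,\cyl j=h$ and
$L_k=l$. In particular:
\begin{enumerate}
\item[(a)] $\gamma^k_B\boxrel p$ for every object $B$.
\item[(b)] If $T$ is $\Lambda$-fibrant and $\map aAT$ and $\map bBT$ satisfy
$a\approx bj$, then $a$ extends along $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The data form a square $j\star\gamma^k\to p$, and we ask for a diagonal.
Under transposition, such squares and their diagonals correspond to squares
from $j$ to
$$
q:=(\pi^k,\pth p)\colon\pth X\to X\times_Y\pth Y
$$
and their diagonals; the top map is $\hat h$ and the bottom map is
$(l,\hat H)$. Since $I\star\gamma^k\subseteq\Lambda$, we get $q\in\rbox I$.
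Hence $j\boxrel q$ for all $j\in\ccc$.

Part (a) is the case $A=0$, as $\cyl0=0$. The case $Y=1$ shows that if one
end of a homotopy $\cyl A\to T$ extends along $j$, then so does the other.
This gives (b).
\end{proof}

We now show that a cofibration lies in $\cww$ if and only if it lies in
$\lbox\cnn$.

\begin{proposition}
\label{prop:weq}
$\lbox\cnn\subseteq\cww$. In particular $\lbox{(\rbox\Lambda)}\subseteq\cww$.
\end{proposition}

\begin{proof}
Let $T$ be $\Lambda$-fibrant and consider
$\map{\pi:=(\pi^0,\pi^1)}{\pth T}{T\times T}$. For any $\map fAB$, a square
$f\to\pi$ amounts to two maps $\map{y,y'}BT$ and a homotopy from $yf$ to
$y'f$. This is the same as a map from the domain of $f\star\gamma$ to $T$.
A diagonal amounts to an extension of that map along $f\star\gamma$, and it
is a homotopy from $y$ to $y'$. Since $\Lambda\star\gamma\subseteq\Lambda$
and $T\times T$ is $\Lambda$-fibrant, we get $\pi\in\cnn$.

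Now let $f\in\lbox\cnn$. Every map $A\to T$ extends along $f$, because
$T\to1$ lies in $\cnn$. So $f^*$ is surjective. Suppose $yf\approx y'f$ and
choose a zigzag of homotopies joining $yf$ to $y'f$, of length at least one.
Extend each intermediate map of the zigzag along $f$, and use $y$ and $y'$ at
the two ends. As $f\boxrel\pi$, consecutive extensions are joined by a
homotopy. Hence $y\approx y'$.
\end{proof}

\begin{proposition}
\label{prop:lift}
$\ccc\cap\cww\subseteq\lbox\cnn$.
\end{proposition}

\begin{proof}
Let $\map jAB$ be in $\ccc\cap\cww$ and $\map pXY$ in $\cnn$. Call a map
$\map bBY$ \emph{good} if, for every $\map aAX$ with $pa=bj$, the square
$$
\xymatrix{
A \ar[r]^a \ar[d]_j & X \ar[d]^p \\
B \ar[r]_b \ar@{.>}[ru] & Y
}
$$
has a diagonal. The following two steps show that every $b$ is good.

\smallskip
(1) \textsl{If one end of a homotopy $\map H{\cyl B}Y$ is good, so is the other.}

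Let $H_k$ be good and let $pa=H_{1-k}j$. By Lemma~\ref{lem:help}(a) the
homotopy $H\,\cyl j$ lifts along $p$ to some $\map h{\cyl A}X$ with
$h_{1-k}=a$. Then $ph_k=H_kj$. Since $H_k$ is good, there is $\map lBX$ with
$lj=h_k$ and $pl=H_k$. Lemma~\ref{lem:help} gives $L$ with $pL=H$ and
$L\,\cyl j=h$. Its end $L_{1-k}$ is the required diagonal.

\smallskip
(2) \textsl{For every $b$ there is a good map $b'$ with $b'\approx b$.}

Write $u$ for $\map{u_A}A{RA}$. By surjectivity of $j^*$ and
Lemma~\ref{lem:help}(b), there is $\map rB{RA}$ with $rj=u$. Since $Y$ is
$\Lambda$-fibrant, there is $\map y{RA}Y$ with $yu=bj$. Put $b':=yr$. Then
$b'j=bj$, so $b'\approx b$ by injectivity of $j^*$.

To see that $b'$ is good, let $pa=b'j=yu$. Since $u\boxrel p$, there is
$\map d{RA}X$ with $du=a$ and $pd=y$. Then $dr$ is a diagonal, because
$drj=a$ and $pdr=b'$.
\end{proof}

It remains to see that there are enough small trivial cofibrations.

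\begin{proposition}
\label{prop:small}
Every square from a small map to a map in $\ccc\cap\cww$ factors through a
small map in $\ccc\cap\cww$.
\end{proposition}

\begin{proof}
For $\map fXY$, use Lemma~\ref{lem:soa} to factor $f$ with respect to $I$
and $u_Yf$ with respect to $\Lambda$. This gives two squares, natural in $f$:
$$
\xymatrix{
X \ar[r]^-{c_f} \ar[d]_f & Mf \ar[d]^{t_f} \\
Y \ar@{=}[r] \ar@{.>}[ru]^m & Y
}
\qquad\qquad
\xymatrix{
X \ar[r]^-{e_f} \ar[d]_f & Ef \ar[d]^{p_f} \\
Y \ar[r]_-{u_Y} \ar@{.>}[ru]^s & RY
}
$$
Here $c_f\in\ccc$, $t_f\in\rbox I$, $e_f\in\cell(\Lambda)$ and $p_f\in\cnn$.

We claim that $f\in\ccc\cap\cww$ if and only if both squares have diagonals.
If $f\in\ccc\cap\cww$, then $m$ exists because $f\in\ccc$, and $s$ exists by
Proposition~\ref{prop:lift}. Conversely, $m$ exhibits $f$ as a retract of
$c_f$, so $f\in\ccc$. The composites $sf=e_f$ and $p_fs=u_Y$ lie in $\cww$ by
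Proposition~\ref{prop:weq}, so $f\in\cww$ by Remark~\ref{rem:formal}.

Form the pullback of $u_Yt_f$ and $p_f$, and put
$$
Ff:=(c_f,e_f)\colon X\longrightarrow Mf\times_{RY}Ef .
$$
The functor $\map F{\ckk^\two}{\ckk^\two}$ preserves $\kappa$-filtered
colimits by Lemma~\ref{lem:soa} and (P3). The identity of $X$ and the map
$t_f\,\mathrm{pr}_1$ form a natural square $\map{\varepsilon_f}{Ff}f$.
A section of $\varepsilon_f$ must be the identity on $X$. It is therefore a
pair of maps $(m,s)$ with
$$
mf=c_f,\qquad t_fm=1,\qquad sf=e_f,\qquad p_fs=u_Y,
$$
that is, a pair of diagonals. So the split objects of $\ckk^\two$ are exactly
the maps in $\ccc\cap\cww$, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be a set of representatives for the small maps in $\ccc\cap\cww$.

\smallskip
(1) \textsl{$\cww\cap\rbox J=\rbox I$.}

The inclusion $\supseteq$ follows from Lemma~\ref{lem:tfib} and
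$J\subseteq\ccc$. Let $f\in\cww\cap\rbox J$ and consider a square $i\to f$
with $i\in I$. Factor $f=tc$ with $c\in\ccc$ and $t\in\rbox I$. Then
$c\in\cww$ by Lemma~\ref{lem:tfib} and the 2-3 property. Lifting the bottom
map of the square along $t$, by $i\boxrel t$, factors the square as
$i\to c\to f$. By Proposition~\ref{prop:small} it factors further as
$i\to j\to c\to f$ with $j\in J$. The square $j\to f$ has a diagonal, and
hence so has $i\to f$.

\smallskip
(2) \textsl{$\lbox{(\rbox J)}=\ccc\cap\cww$.}

By Propositions~\ref{prop:weq} and~\ref{prop:lift},
$\ccc\cap\cww=\lbox{(\rbox I\cup\cnn)}$. This class contains $J$, so it
contains $\lbox{(\rbox J)}$. Conversely, factor $f\in\ccc\cap\cww$ as $f=pj$
with $j\in\lbox{(\rbox J)}$ and $p\in\rbox J$. Then $j\in\cww$, hence
$p\in\cww$, and $p\in\rbox I$ by (1). Thus $f\boxrel p$, and $f$ is a retract
of $j$.

\smallskip
By (2) we have $\cff=\rbox J$, and $(\ccc\cap\cww,\cff)$ is the weak
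factorization system generated by $J$. By (1), $(\ccc,\cww\cap\cff)$ is the
given cofibrant one. Together with Remark~\ref{rem:formal} this gives the
model structure. Finally $\gamma^0_X\in\cww$ by Lemma~\ref{lem:help}(a) and
Proposition~\ref{prop:weq}, so $\sigma_X\in\cww$ by the 2-3 property.
\end{proof}

Olschok's further assumptions serve to identify the fibrant objects.

\begin{corollary}
If the cylinder is cartesian and $S\subseteq\ccc$, then the fibrant objects
are the $\Lambda$-fibrant ones, and $\cnn$ is the class of fibrations with
fibrant codomain.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:lift} says that $\cnn\subseteq\cff$. The assumptions
give $\Lambda\subseteq\ccc$, so $\Lambda\subseteq\ccc\cap\cww$ by
Proposition~\ref{prop:weq}. Hence $\cff\subseteq\rbox\Lambda$.
\end{proof}

\section{Left determination}

\noindent
We keep the setting of Section~3 and recover
\cite[Theorem~4.5 and Corollary~4.6]{Ols}. Here the argument follows Olschok,
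who in turn adapts \cite[Th\'eor\`eme~3.9]{Cis02}.

\begin{definition}
A \df{localizer} is a class $\cvv\supseteq\rbox I$ with the 2-3 property such
that $\ccc\cap\cvv$ is closed under pushouts and transfinite compositions.
The smallest localizer containing $S$ is written $\cww(S)$. A model structure
with cofibrations $\ccc$ is \df{left determined} \cite{RT} if its weak
equivalences form the smallest localizer that is closed under retracts.
\end{definition}

\begin{theorem}
\label{thm:loc}
If the cylinder is cartesian and $S\subseteq\ccc$, then $\cww(\cyl,S,I)$ is
the smallest localizer containing $S$ and the components of $\sigma$.
\end{theorem}

\begin{proof}
It is such a localizer by Theorem~\ref{thm:main} and
Proposition~\ref{prop:weq}. Let $\cvv$ be another. We have
$\Lambda\subseteq\ccc$, and we first show $\Lambda\subseteq\cvv$.

The map $\gamma^k_A=(0\to A)\star\gamma^k$ is a cofibration and a section of
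$\sigma_A$, so it lies in $\ccc\cap\cvv$. For $\map iAB$ in $I$, the map
$\gamma^k_B$ is a pushout of $\gamma^k_A$ followed by $i\star\gamma^k$.
Hence $\Lambda^0\subseteq\cvv$. Next let $\map fAB$ lie in $\ccc\cap\cvv$.
Then so does $f+f$, a composite of two pushouts of $f$. Also
$\cyl f\in\cvv$, because $\sigma_B\,\cyl f=f\sigma_A$. Since $\cyl f$ is a
pushout of $f+f$ followed by $f\star\gamma$, we get $f\star\gamma\in\cvv$.
By induction $\Lambda\subseteq\cvv$, and so $\cell(\Lambda)\subseteq\cvv$.

For $\map fXY$ in $\cww(\cyl,S,I)$, write $u_Yf=p_fe_f$ as in
Proposition~\ref{prop:small}. Then $p_f$ is a fibration and a weak
equivalence, so $p_f\in\rbox I\subseteq\cvv$. As $u_Y$ and $e_f$ lie in
$\cell(\Lambda)$, it follows that $f\in\cvv$.
\end{proof}

\begin{corollary}
Let the cylinder be cartesian and let $S$ be any set of maps. If $\cww(S)$
contains the components of $\sigma$, then $\ccc$ and $\cww(S)$ are the
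cofibrations and weak equivalences of a cofibrant model structure. In
particular, if the components of $\sigma$ lie in $\rbox I$, then the model
structure of Theorem~\ref{thm:main} for $S=\emptyset$ is left determined.
\end{corollary}

\begin{proof}
A localizer contains $f$ if and only if it contains the cofibration $c_f$.
So we may assume $S\subseteq\ccc$. Then $\cww(S)=\cww(\cyl,S,I)$ by
Theorem~\ref{thm:loc}, and this class is closed under retracts.
\end{proof}

\section{Examples}

\noindent
The first example illustrates the bound on the generators. The second shows
that Theorem~\ref{thm:main} covers cylinders that are not cartesian.

\begin{example}
Let $\ckk$ be the category of presheaves on a countable category. Its
$\aleph_1$-presentable objects are the countable presheaves. The
monomorphisms are generated by those into quotients of representables (see the
proof of \cite[Proposition~1.12]{Bek}), and these quotients are countable.
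Take $\cyl=V\times(-)$ for a countable presheaf $V$ with a monomorphism
$1+1\to V$, and let $S$ consist of maps between countable presheaves. Then
$\kappa=\aleph_1$ satisfies the hypothesis of Theorem~\ref{thm:main}. So the
trivial cofibrations between countable presheaves generate.
\end{example}

\begin{example}
Let $\ckk$ be the category of abelian groups and $I$ the set of inclusions
$n\ZZ\subseteq\ZZ$, which generates the monomorphisms. The following cylinder
is of the type described in \cite[Proposition~5.8]{Ols}. Put
$V=\prod_{n\geq1}\ZZ/n$ and $v=(1,1,\dots)\in V$. Let
$$
\cyl M=M\oplus(V\otimes M),\qquad \gamma_M(x,y)=(x+y,\,v\otimes y),
$$
with $\sigma_M$ the first projection. The map $\ZZ\to V$ given by $v$ is pure,
so $\gamma_M$ is a monomorphism, and $\cyl$ is a left adjoint. For the
inclusion $i$ of $2\ZZ$, the map $i\star\gamma^0$ has multiplication by $2$
on $V$ as a direct summand. Hence the cylinder is not cartesian.

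Theorem~\ref{thm:main} still gives a model structure, and for $S=\emptyset$
not every map is a weak equivalence. Indeed $\Hom(V,\ZZ)=0$, since $V$ is
algebraically compact and so has no direct summand $\ZZ$. Thus $\Hom(-,\ZZ)$
inverts every $\sigma_M$. By the induction in the proof of
Theorem~\ref{thm:loc}, it inverts every map of $\Lambda$. Therefore $\ZZ$ is
$\Lambda$-fibrant, $[\ZZ,\ZZ]=\ZZ$, and $\ZZ\to0$ is not in $\cww$.
\end{example}

\end{document}
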